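\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{variant}{Variant}
\numberwithin{equation}{section}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Df}{\mathcal{D}_{finite}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}

\begin{document}
\title[Realizations without resolution of singularities]{Realizations for the $K$-theory of varieties without resolution of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braunling, Groechenig and Nanavaty attach a map out of the $K$-theory spectrum of varieties to every $\A^1$-invariant theory with $h$-descent. They assume resolution of singularities, finite cohomological dimension, and that the characteristic is inverted. We remove all three assumptions, and weaken $h$-descent to Nisnevich descent and invariance under Frobenius. If one keeps $h$-descent, one can drop $\A^1$-invariance instead. In particular, the realization to effective Voevodsky motives exists with arbitrary coefficients once Frobenius, rather than the characteristic, is inverted.
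\end{abstract}
\maketitle

\section{Motivation}

Let $k$ be a field of exponential characteristic $p$. Zakharevich \cite{Zak} and Campbell \cite{Cam} have lifted the Grothendieck ring of $k$-varieties to a spectrum $K(\mathcal V_k)$. For perfect $k$ and a coefficient ring $A$ containing $\frac1p$, Braunling, Groechenig and Nanavaty construct a map
\begin{equation}\label{eq_BGN}
K(\mathcal V_k)\longrightarrow K(\mathcal{DM}^{eff}_{gm}(k;A)),\qquad X\longmapsto M^c(X)
\end{equation}
\cite[Theorem 1]{BGN}. They deduce that $A$-linear invariants of smooth varieties with $h$-descent and $\A^1$-invariance induce maps out of $K(\mathcal V_k)$ \cite[Theorem 2]{BGN}. For this they also require that $k$ has finite cohomological dimension and resolution of singularities, so that the result is conditional for $p>1$. In this paper we prove an unconditional statement with weaker axioms: \textit{Nisnevich descent, $\A^1$-invariance and invariance under Frobenius suffice.}

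Let $\mathcal D$ be a cocomplete stable $\infty$-category and $\Df\subseteq\mathcal D$ an essentially small thick subcategory. Let $\phi$ be a functor from regular $k$-varieties to $\mathcal D$. By a \emph{realization} of $\phi$ we mean objects $\phi^c(X)\in\Df$ for all varieties $X$, functorial in isomorphisms, together with a map of spectra
\[
\mathrm R^\phi\colon K(\mathcal V_k)\longrightarrow K(\Df)
\]
having the following properties.
\begin{enumerate}
\item[(R1)] The restriction of $\mathrm R^\phi$ along $B\mathrm{Aut}(X)\to\Omega^\infty K(\mathcal V_k)$ is given by the action of $\mathrm{Aut}(X)$ on $\phi^c(X)$. In particular $[X]\mapsto[\phi^c(X)]$ on $K_0$, and $[f]\mapsto[\phi^c(f)]$ on $K_1$ for an automorphism $f$.
\item[(R2)] If $Z\subseteq\overline X$ are regular and proper, possibly with $Z=\varnothing$, then $\phi^c(\overline X\setminus Z)$ is the cone of $\phi(Z)\to\phi(\overline X)$, compatibly with automorphisms of the pair.
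\end{enumerate}
These properties imply the formulas of \cite[Theorem 2]{BGN}.

\begin{theorem}\label{thm_main}
Let $k$ be any perfect field. Suppose that $\phi\colon Sm_k\to\Df$
\begin{enumerate}
\item[$(N)$] sends $\varnothing$ to $0$ and elementary Nisnevich squares to pushouts,
\item[$(\Delta)$] inverts the projections $X\times\A^1\to X$, and
\item[$(F)$] inverts the relative Frobenius morphisms $\Fr\colon X\to X^{(p)}$.
\end{enumerate}
Then $\phi$ has a canonical realization.
\end{theorem}

Axiom $(F)$ is empty for $p=1$. Both $(N)$ and $(F)$ follow from descent for $h$-hypercoverings, the latter because the constant simplicial scheme $X$ is an $h$-hypercovering of $X^{(p)}$. Thus \cite[Theorem 2]{BGN} holds over all perfect fields and for all coefficients.

The same result refines the map \eqref{eq_BGN}. Let $\mathcal{DM}^{eff}(k;A)[\Fr^{-1}]$ be the quotient of effective Nisnevich motives by the localizing subcategory generated by the cones of the maps $M(X)\to M(X^{(p)})$. A subscript $gm$ denotes its compact objects.

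\begin{theorem}\label{thm_motives}
Let $k$ be a perfect field and $A$ any commutative ring. For every variety $X$, the motive $M^c(X)=C_*z_{equi}(X,0)$ is compact in $\mathcal{DM}^{eff}(k;A)[\Fr^{-1}]$. The assignment $X\mapsto M^c(X)$ induces a map of spectra
\[
K(\mathcal V_k)\longrightarrow K(\mathcal{DM}^{eff}_{gm}(k;A)[\Fr^{-1}]).
\]
If $\frac1p\in A$, then Frobenius is already invertible and this map is \eqref{eq_BGN}.
\end{theorem}

For $A=\Z$ this map can detect classes which \eqref{eq_BGN} kills for every admissible $A$, see \S\ref{sect_example}. Finally, $h$-descent on its own is also enough, and then far less finiteness is needed.

\begin{theorem}\label{thm_h}
Let $k$ be any field. Suppose that a functor $\phi$ from regular $k$-varieties to $\mathcal D$ satisfies $h$-descent and sends regular projective varieties to $\Df$. Then $\phi$ has a canonical realization.
\end{theorem}

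The statement one would like most is Theorem \ref{thm_main} without $(F)$. We do not prove it. Inverting Frobenius still inverts $p$ on all Tate twists, so the $p$-primary information which we retain is of a birational nature. In particular, we do not reach Hodge numbers in characteristic $p$, for which Annala, Satriano and Sundbo \cite{ASS} construct measures on $K_0$ assuming a weak form of resolution. In \S\ref{sect_other} we reduce the removal of $(F)$ for motives to a local hypothesis.

Several other constructions of realizations are known. The Betti and $\ell$-adic ones are due to Campbell, Wolfson and Zakharevich \cite{CWZ}. Lieber \cite{Lie} starts from a six functor formalism, so that the Tate twist is invertible in his targets. Campbell, Kuijper, Merling and Zakharevich \cite{CKMZ}, building on \cite{Kui}, treat compactly supported theories given on all varieties. Nanavaty \cite{Nan} maps $K(\mathcal V_k)$ to the $K$-theory of simplicial smooth projective varieties, assuming resolution of singularities. For $p=1$ our theorems can be extracted from these works and \cite{Voe}. The new case is $p>1$, where one has to extend $\phi$ to singular varieties and prove that the extension stays finite.

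Our substitute for resolution is Temkin's inseparable local uniformization \cite{Tem}. It makes every variety locally regular for a topology $\tau$ which is slightly finer than the cdh topology. The main work, done in \S\ref{sect_A1}, is to show that $(N)$, $(\Delta)$ and $(F)$ force descent for $\tau$. For theories with transfers and with $p$ inverted, descent results of this kind are due to Kelly \cite{Kel}. We assume neither. We treat birational theories directly, and the rest by a conservativity theorem of Asok, Bachmann and Hopkins \cite{ABH}.

\subsection{Running conventions}

We write $Sch_k$ for the separated $k$-schemes of finite type. A \emph{variety} is a reduced such scheme, and $Reg_k$ denotes the regular ones. For perfect $k$ we have $Reg_k=Sm_k$. Presheaves take values in spectra unless stated otherwise, and $\map$ denotes mapping spectra. We extend presheaves by continuity to cofiltered limits of schemes with affine transition maps, and write $E(R)$ for $E(\Spec R)$. A subscript $\perf$ denotes perfection, or reduction if $p=1$. For the $K$-theory of $\infty$-categories we follow \cite{Bar}.

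\section{Descent along perfect valuation rings}\label{sect_tau}

\subsection{Test rings}

In this section $k$ is arbitrary. A \emph{test ring} is a henselian valuation ring over $k$ with perfect fraction field. We declare a family $\{Y_i\to X\}$ in $Sch_k$ to be a \emph{$\tau$-covering} if $\coprod Y_i(V)\to X(V)$ is surjective for all test rings $V$.

\begin{lemma}\label{lem_cover}
\begin{enumerate}
\item Every test ring is the filtered union of its regular subalgebras of finite type.
\item Every $\tau$-covering has a finite subcovering. Every $X\in Sch_k$ has a $\tau$-hypercovering $Y_\bullet\to X$ with all $Y_n\in Reg_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is a known consequence of Temkin's theorem, compare \cite{AD}. Let $R\subseteq V$ be of finite type. By \cite[Theorem 1.3.2]{Tem} there are a finite purely inseparable extension $L$ of $\operatorname{Frac}R$ and a regular $R$-algebra of finite type inside the valuation ring of $L$. As $\operatorname{Frac}V$ is perfect, it contains $L$.

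(2) Suppose that for each finite set $J$ of indices some $x_J\in X(V_J)$ lifts to no $Y_j$ with $j\in J$. Choose an ultrafilter containing all the sets $\{J\mid j\in J\}$. The ultraproduct $V$ of the $V_J$ is a test ring. Using a finite affine cover of $X$, the $x_J$ define a point of $X(V)$. It lifts to some $Y_j$. Since $Y_j$ is of finite presentation, almost all $x_J$ lift to $Y_j$, a contradiction. Together with (1), this shows that every object is covered by a single regular variety. The usual induction on skeleta now produces $Y_\bullet$.
\end{proof}

By (1), the stalk $P(V)$ at a test ring makes sense for presheaves $P$ on $Reg_k$ as well as on $Sch_k$. On either category, call $P$ \emph{negligible} if all these stalks vanish. A \emph{local equivalence} is a map with negligible cone. A presheaf $E$ is \emph{local} if $\map(P,E)=0$ for all negligible $P$.

By the definition of $\tau$, the stalks form a conservative family of points. So the local presheaves on $Sch_k$ are the $\tau$-hypersheaves, and hypersheafification $E\to aE$ is a local equivalence.

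Let $\rho$ be restriction from $Sch_k$ to $Reg_k$, and $\rho_!$ its left adjoint. The functor $\rho$ preserves stalks by Lemma \ref{lem_cover}, and so does $\rho_!$ because $\rho\rho_!\simeq\mathrm{id}$. It follows that $\rho$ preserves local presheaves.

We use two facts on the cdh topology. A presheaf is a cdh sheaf if and only if it vanishes on $\varnothing$ and sends Nisnevich squares and abstract blow-up squares to pullbacks. A map of cdh sheaves is an equivalence if and only if it is one on all henselian valuation rings. See \cite{Voe}, \cite{GK} and \cite[\S2]{EHIK}.

\begin{lemma}\label{lem_local}
A presheaf on $Sch_k$ is local if and only if it is a cdh sheaf and inverts universal homeomorphisms.
\end{lemma}

\begin{proof}
Every cdh covering is a $\tau$-covering, and universal homeomorphisms are bijective on points with values in test rings. This gives one direction.

Conversely, let $E$ have both properties. For $R$ of finite type, $R\to R_\perf$ is a filtered colimit of finite universal homeomorphisms. Hence $E(R)\simeq E(R_\perf)$, and by continuity this holds for all $k$-algebras $R$. The same is true of $aE$. The perfection of a henselian valuation ring is a test ring. So the map of cdh sheaves $E\to aE$ is an equivalence on all henselian valuation rings, and thus an equivalence.
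\end{proof}

\subsection{Extension to singular varieties}

A functor $\phi\colon Reg_k\to\mathcal D$ extends uniquely to a colimit preserving functor $\phi_!$ on presheaves. For $D\in\mathcal D$ we have
\[
\map(\phi_!P,D)\simeq\map(P,E_D),\qquad E_D:=\map(\phi(-),D).
\]
We say that $\phi$ has \emph{$\tau$-descent} if all $E_D$ are local, or equivalently if $\phi_!$ kills negligible presheaves. In this case $\overline\phi:=\phi_!\rho$ preserves colimits and inverts local equivalences of presheaves on $Sch_k$. We abbreviate $\overline\phi(\Sigma^\infty X_+)$ to $\overline\phi(X)$. For regular $X$ this is $\phi(X)$.

\begin{proposition}\label{prop_finite}
If $\phi$ has $\tau$-descent and takes values in $\Df$, then $\overline\phi(X)\in\Df$ for all $X\in Sch_k$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem_local}, filtered colimits of local presheaves are local. Therefore $a\Sigma^\infty X_+$ is compact among hypersheaves. It is the geometric realization of $a\Sigma^\infty Y_{\bullet+}$ for a hypercovering as in Lemma \ref{lem_cover}, and hence a retract of a finite skeleton. So $\overline\phi(X)$ lies in the thick subcategory generated by the $\phi(Y_n)$.
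\end{proof}

\section{Descent for homotopy invariant theories}\label{sect_A1}

\subsection{Introduction}

In this section $k$ is perfect. Let $\mathcal H=\mathcal{SH}^{S^1}(k)$ be the category of $\A^1$-invariant Nisnevich sheaves on $Sm_k$, and $L_{mot}$ the localization of presheaves onto $\mathcal H$. We prove the following.

\begin{theorem}\label{thm_descent}
Every $E\in\mathcal H$ which inverts the relative Frobenius morphisms is local.
\end{theorem}

For a presheaf $E$ on $Sm_k$ put
\begin{equation}\label{eq_flat}
E^\flat(X):=E(X_\perf)=\colim_nE(X^{(p^{-n})}).
\end{equation}
Then $E^\flat$ inverts all universal homeomorphisms in $Sm_k$. The functor $(-)^\flat$ preserves colimits and sends $\Sigma^\infty Y_+$ to $\colim_n\Sigma^\infty Y^{(p^n)}_+$. Hence it is the localization at the Frobenius morphisms. It maps $\mathcal H$ into itself. So $L:=(L_{mot}-)^\flat$ is the localization onto the Frobenius invariant objects of $\mathcal H$. Theorem \ref{thm_descent} says that $LP=0$ for all negligible $P$.

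\subsection{Birational theories}

Call $E\in\mathcal H$ \emph{birational} if it inverts dense open immersions.

\begin{proposition}\label{prop_bir}
Theorem \ref{thm_descent} holds for birational $E$.
\end{proposition}

Fix such an $E$ and let $G:=a\rho_!E$. We show that $G$ is $\A^1$-invariant by working over valuation rings, and then compare it with $E$ on fields. This pattern of proof follows Elmanto and Morrow \cite{EM}.

\begin{lemma}\label{lem_val}
\begin{enumerate}
\item We have $G(W)\simeq G(\operatorname{Frac}W)$ for every valuation ring $W$ over $k$.
\item Let $X$ be an integral, quasi-compact, separated $k$-scheme of finite valuative dimension, with function field $K$. Then $\colim_YG(Y)\simeq G(K)$, where $Y$ runs through the modifications of $X$.
\item For a perfect field $F$ over $k$ we have $G(F)\simeq G(\mathbb P^1_F)\simeq G(\A^1_F)\simeq G(F(t))$.
\item $G$ sends Milnor squares of $k$-algebras to pullbacks.
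\end{enumerate}
\end{lemma}

\begin{proof}
We use that equivalences of sheaves are detected on stalks for spectral spaces of finite Krull dimension, and for the small Nisnevich site of an affine scheme of finite Krull dimension \cite[\S3]{CM}.

(1) If $W$ is henselian, we may replace it by its perfection. On $W$ and on its fraction field $G$ then agrees with $E$. The claim follows since $E$ is birational and $W$ is a union of smooth subalgebras. In general, we may assume by continuity that $W$ has finite rank. The map of Nisnevich sheaves $G(U)\to G(U\times_W\operatorname{Frac}W)$ on $\Spec W$ is an equivalence on stalks by the henselian case.

(2) The Riemann--Zariski space $\lim Y$ is an irreducible spectral space of finite dimension, whose local rings are valuation rings of $K$ \cite[\S\S2.2--2.3]{EHIK}. A quasi-compact open $U$ in it comes from opens $U_Y\subseteq Y$ for large $Y$, and $U\mapsto\colim_YG(U_Y)$ is a sheaf. It maps to the presheaf with value $G(K)$ on all nonempty opens, which is a sheaf by irreducibility. By (1), this map is an equivalence on stalks.

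(3) Regular curves have no nontrivial modifications, so (2) gives the last two equivalences. Moreover $G(F(t))\simeq E(F(t)_\perf)\simeq E(F(t))\simeq E(\A^1_F)\simeq E(F)\simeq G(F)$.

(4) By \cite[Theorem A]{EHIK}, a finitary cdh sheaf on $k$-schemes has this property as soon as it holds for the squares $W=W_{\mathfrak p}\times_{\kappa(\mathfrak p)}W/\mathfrak p$ with $W$ a henselian valuation ring. By (1), both $G(W)\to G(W_{\mathfrak p})$ and $G(W/\mathfrak p)\to G(\kappa(\mathfrak p))$ are equivalences.
\end{proof}

\begin{lemma}\label{lem_tree}
Let $f\colon Y\to X$ be a proper birational morphism of integral varieties, with $X$ smooth and $Y$ normal. Let $C$ be its fiber over a point $x\in X(F)$, where $F$ is a perfect field. If $\dim C\leq1$, then $G(F)\simeq G(C)$.
\end{lemma}

\begin{proof}
A regular local ring is dominated by a valuation ring of its fraction field with the same residue field. So there is a point $c\in C(F)$. By Zariski's main theorem $C$ is geometrically connected. We may therefore assume that $C$ is a reduced curve.

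Let $\ell\neq p$ be a prime and $X'$ the strict henselization of $X$ at the image of $x$. Proper base change identifies $H^1_{\acute et}(C_{\overline F},\Z/\ell)$ with $H^1_{\acute et}(Y\times_XX',\Z/\ell)$. By normality this injects into $H^1_{\acute et}(U,\Z/\ell)$, where $U\subseteq X'$ is the locus over which $f$ is an isomorphism. The complement of $U$ has codimension at least two, so this group vanishes by purity of the branch locus.

Let $\widetilde C\to C$ be the normalization. Choose a finite reduced subscheme $S\subset C$ containing $c$ and the singular points, and let $\widetilde S\subset\widetilde C$ be its reduced preimage. Over $\overline F$, form the bipartite graph whose vertices are the points of $S$ and the components of $\widetilde C$, and whose edges are the points of $\widetilde S$. The vanishing of $H^1$ shows that all components have genus zero and that the graph is a tree.

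Attach to each vertex other than $c$ the edge leading towards $c$. This bijection is Galois equivariant, so it yields an isomorphism of finite \'etale $F$-schemes
\[
\pi_0(\widetilde C)\sqcup(S\setminus c)\cong\widetilde S.
\]
In particular each component of $\widetilde C$ has a point over its field of constants, and is a projective line over that field.

By cdh descent, the fiber of $G(C)\to G(c)$ is the fiber of
\[
G(\widetilde C)\oplus G(S\setminus c)\longrightarrow G(\widetilde S).
\]
If we order the summands by their distance from $c$, this map is triangular. Its diagonal entries are equivalences by Lemma \ref{lem_val}(3).
\end{proof}

\begin{lemma}\label{lem_A1}
$G$ is $\A^1$-invariant.
\end{lemma}

\begin{proof}
Both $G$ and $G(\A^1\times-)$ are local by Lemma \ref{lem_local}. So it suffices to prove $G(V)\simeq G(\A^1_V)$ for test rings $V$. By continuity we may assume that $V$ has finite rank. For a prime $\mathfrak p$, the rings $V_{\mathfrak p}$, $V/\mathfrak p$ and $\kappa(\mathfrak p)$ are test rings, so Lemma \ref{lem_val}(4) reduces us to rank at most one. Rank zero is Lemma \ref{lem_val}(3).

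Let $V$ have rank one and fraction field $K$. Let $Y\to\A^1_V$ be a modification. It is an isomorphism on generic fibers. Being flat and of finite type over a valuation ring, $Y$ is of finite presentation. So it comes from a proper morphism $Y_0\to\A^1_T$ with $Y_0$ flat over $T$, where $T$ is the spectrum of a smooth subalgebra of $V$. By flatness $Y_0$ is integral and birational to $\A^1_T$, and its fibers over $T$ are curves.

Let $Y_1$ be the normalization of $Y_0$. The fibers of $Y_1\to\A^1_T$ have dimension at most one. The locus where they are not finite misses the generic fiber of $\A^1_T\to T$ and meets every other fiber in a finite set. Outside this locus $Y_1\to\A^1_T$ is an isomorphism. Hence $Y':=Y_1\times_T\Spec V\to\A^1_V$ is an isomorphism outside finitely many closed points of the special fiber. Their residue fields are perfect. Abstract blow-up descent and Lemma \ref{lem_tree} give
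\[
G(\A^1_V)\simeq G(Y').
\]

The closure $Y''$ of the generic fiber in $Y'$ is again a modification of $\A^1_V$, and we have maps $Y''\to Y'\to Y$. Thus $G(\A^1_V)\to G(Y)$ is split injective, and the image of $\pi_*G(Y)$ in $\pi_*G(Y'')$ comes from $\pi_*G(\A^1_V)$. Passing to the colimit and using Lemma \ref{lem_val}, we obtain
\[
G(\A^1_V)\simeq\colim_YG(Y)\simeq G(K(t))\simeq G(K)\simeq G(V),
\]
compatibly with the maps from $G(V)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_bir}]
By Lemma \ref{lem_A1}, $E\to\rho G$ is a morphism in $\mathcal H$. It is an equivalence on perfect fields, and so on all function fields by Frobenius invariance. An object of $\mathcal H$ which vanishes on function fields is zero \cite{Mor1}. Hence $E\simeq\rho G$ is local.
\end{proof}

\subsection{Recollections}\label{sect_recoll}

Let $\mathcal H(1)\subseteq\mathcal H$ be the localizing subcategory generated by the objects $\Gm\wedge X_+$. Each $N\in\mathcal H$ lies in a unique triangle $f_1N\to N\to s_0N$ with $f_1N\in\mathcal H(1)$ and $s_0N$ right orthogonal to $\mathcal H(1)$. By homotopy purity, $s_0N$ is birational. Write $\sigma\colon\mathcal H\to\mathcal{SH}(k)$ for $\Gm$-stabilization and $\omega$ for its right adjoint. We need the following results.

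\begin{enumerate}
\item[(a)] $L_{mot}$ sends connective presheaves to connective Nisnevich sheaves \cite{Mor1}.
\item[(b)] The endomorphism ring of $\Gm$ in $\mathcal H$ is $GW(k)$, and the $n$-th power map is $n_\epsilon=\sum_{i=0}^{n-1}\langle-1\rangle^i$ \cite{Mor2}.
\item[(c)] For $\mathbf E\in\mathcal{SH}(k)$, the presheaf $X\mapsto\map_{\mathcal{SH}(X)}(\mathbf 1,\mathbf E_X)$ is a cdh sheaf on $Sch_k$ extending $\omega\mathbf E$ \cite[Proposition 3.7]{Cis}. If $p$ is invertible on $\mathbf E$, it inverts universal homeomorphisms \cite[Theorem 2.1.1]{EK}.
\item[(d)] If $N\in\mathcal H(1)$ is connective, $p$ is invertible on $N$, and $\sigma N=0$, then $N=0$. This is the conservativity conjecture of Bachmann and Yakerson \cite{BY} away from the characteristic. See \cite[Theorem 2.2.30 and Corollary 2.2.32]{ABH}, which build on \cite{Bac,Fel}.
\end{enumerate}

\subsection{The general case}

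\begin{proof}[Proof of Theorem \ref{thm_descent}]
Let $P$ be negligible and $N:=LP$. We must show $N=0$. The sectionwise truncations $P_{\geq-n}$ are negligible and have colimit $P$, so we may assume that $P$ is connective.

By \eqref{eq_flat}, $(-)^\flat$ is a sequential colimit of the autoequivalences of $\mathcal H$ induced by powers of the Frobenius automorphism of $k$. So it preserves connective objects, $\mathcal H(1)$, and the right orthogonal of $\mathcal H(1)$. (The latter is closed under colimits because the generators of $\mathcal H(1)$ are compact.) In particular $N$ is connective by (a), and $(s_0N)^\flat\simeq s_0(N^\flat)\simeq s_0N$.

Proposition \ref{prop_bir} now applies to $s_0N$ and gives $\map(N,s_0N)\simeq\map(P,s_0N)=0$. Hence $N$ is a retract of $f_1N$, so that $N\in\mathcal H(1)$.

Next we show that $p$ is invertible on $N$. Assume $p>1$. The $p$-th power map of $\Gm$, times the identity of $X$, is a universal homeomorphism. So $p_\epsilon$ is invertible on $L(\Gm\wedge X_+)$ by (b). The element $p_\epsilon-p$ has rank zero in $GW(\mathbb F_p)$, and so its square vanishes. Hence $p$ is invertible on $L(\Gm\wedge X_+)$. Our $N\simeq LN$ lies in the localizing subcategory generated by these objects, which proves the claim.

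Thus $p$ is invertible on $\mathbf E:=\sigma N$. By (c) and Lemma \ref{lem_local}, $\omega\mathbf E$ is Frobenius invariant and local. Therefore
\[
\map(\mathbf E,\mathbf E)\simeq\map(N,\omega\mathbf E)\simeq\map(P,\omega\mathbf E)=0.
\]
So $\sigma N=0$, and $N=0$ by (d).
\end{proof}

\section{Realization maps}\label{sect_real}

\subsection{Compact supports}\label{sect_supports}

Let $k$ be arbitrary again. As in \cite{BGN}, we want a model for compact supports which is strictly functorial. We use a version of $z_{equi}(X,0)$ without transfers. For $X,T\in Sch_k$ let
\[
X^+(T):=\{\Gamma\subseteq T\times X\text{ closed subscheme}\mid\Gamma\to T\text{ is an open immersion}\}.
\]
This is a presheaf of sets, pointed by $\Gamma=\varnothing$. For a closed immersion $i\colon Z\to X$ put $i_*\Gamma:=\Gamma$. For an open immersion $j\colon U\to X$ put $j^*\Gamma:=\Gamma\cap(T\times U)$. These maps are strictly functorial, and commute with each other in cartesian squares.

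\begin{lemma}\label{lem_plus}
For a test ring $V$ with fraction field $K$, the generic fiber gives a bijection $X^+(V)\cong X(K)_+$.
\end{lemma}

\begin{proof}
By the standard limit arguments, $X^+(V)$ consists of the finitely presented closed subschemes $\Gamma\subseteq X_V$ which are open in $\Spec V$. Such a $\Gamma$ is flat, so it is the closure of its generic fiber. Conversely, choose a compactification $X\subseteq\overline X$. A $K$-point of $X$ extends to a $V$-point of $\overline X$, and we intersect its graph with $X_V$.
\end{proof}

\begin{proposition}\label{prop_real}
Suppose that $\phi\colon Reg_k\to\mathcal D$ has $\tau$-descent and that $\overline\phi(X)\in\Df$ for all proper $X$. Then $\phi$ has a canonical realization, with $\phi^c(X)=\overline\phi(\Sigma^\infty X^+)$.
\end{proposition}

\begin{proof}
Let $Z\subseteq X$ be closed with complement $U$. By Lemma \ref{lem_plus}, on stalks $i_*$ is injective and $j^*$ identifies $X^+/Z^+$ with $U^+$. If $X$ is proper, the graph map $X_+\to X^+$ is bijective on stalks by the valuative criterion. For any compactification $X=\overline X\setminus Z$ we thus obtain a natural triangle
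\begin{equation}\label{eq_triangle}
\overline\phi(Z)\longrightarrow\overline\phi(\overline X)\longrightarrow\phi^c(X).
\end{equation}
This proves (R2), and that $\phi^c(X)\in\Df$ for all $X$.

Let $\mathcal W$ be the category of pointed $\tau$-sheaves of sets $Q$, with values of cardinality at most $\max(|k|,\aleph_0)$, such that $\overline\phi(\Sigma^\infty Q)\in\Df$. A pushout of sheaves along a monomorphism is a homotopy pushout on all stalks. So $\overline\phi\Sigma^\infty$ sends it to a pushout in $\mathcal D$. Hence $\mathcal W$ is a Waldhausen category with monomorphisms as cofibrations and isomorphisms as weak equivalences, and $\overline\phi\Sigma^\infty\colon\mathcal W\to\Df$ is exact.

Send a variety $X$ to the sheaf associated with $X^+$, and use $i_*$ and $j^*$ on morphisms. We have seen that these satisfy base change and turn subtraction sequences into cofibration sequences. This is a $W$-exact functor in the sense of \cite[\S5]{Cam}, and so it induces a map of spectra $K(\mathcal V_k)\to K(\mathcal W)$. On $S_\bullet$-constructions it takes a flag of closed subvarieties $(X_a)$ to the diagram of the sheaves $(X_b\setminus X_a)^+$. Let $\mathrm R^\phi$ be its composite with $K(\mathcal W)\to K(\Df)$. Property (R1) is the case of flags of length one.
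\end{proof}

\subsection{The realization theorems}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The three axioms say that each $E_D$ is a Frobenius invariant object of $\mathcal H$. By Theorem \ref{thm_descent}, $\phi$ has $\tau$-descent. Now apply Propositions \ref{prop_finite} and \ref{prop_real}.
\end{proof}

In Theorem \ref{thm_h}, \emph{$h$-descent} means that all $E_D$ are $h$-hypersheaves on $Reg_k$. By \cite{DHI} this amounts to asking that $\phi$ sends finite disjoint unions to sums, and $h$-hypercoverings in $Reg_k$ to colimit diagrams. This is the condition used in \cite{BGN}. The retraction argument below is familiar from the theory of $h$-motives \cite{CD}.

\begin{proof}[Proof of Theorem \ref{thm_h}]
A finite $\tau$-covering is an $h$-covering by the valuative criterion. So $\phi$ has $\tau$-descent. Since regular varieties cover all others, $\rho$ preserves $h$-local equivalences, and $\overline\phi$ inverts them. By Proposition \ref{prop_real} it remains to show $\overline\phi(X)\in\Df$ for proper $X$. For $p=1$ this follows by induction on the dimension, using a projective resolution and abstract blow-up squares.

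Let $p>1$. Write $X=X_0\times_{k_0}k$ with $X_0$ proper over a finitely generated field $k_0$. By \cite{GL}, the $h$-cohomology of a $d$-dimensional scheme of finite type over a separably closed field vanishes above degree $2d$, for every abelian sheaf. The absolute Galois group of $k_0$ has finite strict cohomological dimension. By the Hochschild--Serre spectral sequence, every object of $Sch_{k_0}$ therefore has finite $h$-cohomological dimension. So the descent spectral sequence of any $h$-hypersheaf converges strongly, with a uniform vanishing line. As $h$-cohomology commutes with filtered colimits, $X_0$ is compact among $h$-hypersheaves of spectra.

By de Jong's theorem \cite[4.1 and 4.2]{dJ}, $X_0$ has an $h$-hypercovering $Y_\bullet$ in which each component of each $Y_n$ is smooth and projective over a finite extension of $k_0$. By compactness, $X_0$ is a retract of a finite skeleton of $Y_\bullet$. Base change to $k$ preserves finite limits and $h$-coverings, so it preserves this retraction. Thus $\overline\phi(X)$ lies in the thick subcategory generated by the objects
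\[
\overline\phi(Y_n\times_{k_0}k)\simeq\phi\bigl((Y_n\times_{k_0}k)_{red}\bigr).
\]
The schemes on the right are regular and projective, so these objects lie in $\Df$.
\end{proof}

\section{Realization to Mixed Motives}

Let $k$ be perfect and $A$ a commutative ring, and write $\mathcal M:=\mathcal{DM}^{eff}(k;A)[\Fr^{-1}]$. We use the notation of \cite{MVW}, and abbreviate $z_{equi}(X,0)\otimes A$ to $z(X)$. In $\mathcal M$ we have $z(X)\simeq C_*z(X)=M^c(X)$.

\begin{lemma}\label{lem_transfers}
A complex $P$ of presheaves with transfers whose underlying presheaf is negligible vanishes in $\mathcal M$.
\end{lemma}

\begin{proof}
Relative Frobenius is natural for finite correspondences. Indeed, for a prime correspondence $\alpha$ from $X$ to $Y$, the cycles $\Fr_Y\circ\alpha$ and $\alpha^{(p)}\circ\Fr_X$ have the same irreducible support and the same degree over $X$. Hence \eqref{eq_flat} also describes the Frobenius localization of presheaves with transfers. Nisnevich localization and $C_*$ are likewise computed on underlying presheaves \cite[Lectures 13 and 14]{MVW}. So the localization of $P$ onto $\mathcal M$ has underlying presheaf $LP$. This is zero by Theorem \ref{thm_descent}.
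\end{proof}

\begin{lemma}\label{lem_cycles}
Let $V$ be a test ring with fraction field $K$. Let $\overline V$ be its integral closure in $\overline K$, and $\Pi:=\mathrm{Gal}(\overline K/K)$. For $X\in Sch_k$ there are natural isomorphisms
\[
z(X)(V)\cong\Z[X(\overline K)]^{\Pi}\otimes A,\qquad A_{tr}(X)(V)\cong\Z[X(\overline V)]^{\Pi}\otimes A.
\]
\end{lemma}

\begin{proof}
We may take $A=\Z$. The left sides are colimits over the smooth subalgebras of $V$. They inject into the group of zero-cycles on $X_K$, which is $\Z[X(\overline K)]^\Pi$ since $K$ is perfect.

The closure in $X_V$ of a closed point $y\in X_K$ is flat and quasi-finite over $V$, hence of finite presentation. It descends, with these properties, to a smooth subalgebra. This proves the first formula. The closure is finite over $V$ exactly if $y$ extends to a $\overline V$-point, and then finiteness descends as well. This proves the second.
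\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_motives}]
The quotient $\mathcal M$ is formed by killing compact objects, so $M(X)$ is compact in $\mathcal M$ for smooth $X$. Theorem \ref{thm_main} applies to $\phi=M$, with $\Df$ the compact objects. It remains to identify $\phi^c(X)$ with $z(X)$.

The functor $\phi_!$ freely adds transfers and $A$-coefficients, and then localizes. So the map of pointed presheaves $\rho X^+\to z(X)$, $\Gamma\mapsto[\Gamma]$, which commutes strictly with $i_*$ and $j^*$, induces a natural map
\[
c_X\colon\phi^c(X)\longrightarrow z(X).
\]
For $Z\subseteq X$ closed, the complex $0\to z(Z)\to z(X)\to z(X\setminus Z)\to0$ is exact on stalks by Lemma \ref{lem_cycles}. By Lemma \ref{lem_transfers} it gives a triangle in $\mathcal M$. In view of \eqref{eq_triangle}, it suffices to show that $c_X$ is an equivalence for proper $X$.

In this case $z(X)=A_{tr}(X)$. Choose a $\tau$-hypercovering $Y_\bullet\to X$ by smooth varieties. Then $c_X$ is the augmentation $A_{tr}(Y_\bullet)\to A_{tr}(X)$. We check that it is a quasi-isomorphism at each test ring $V$. For an open subgroup $H\subseteq\Pi$, the ring $\overline V^H$ is a test ring, because $V$ is henselian. Hence
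\[
Y_\bullet(\overline V)\longrightarrow X(\overline V)
\]
is a trivial Kan fibration on $H$-fixed points. All simplices have open stabilizers. By induction over skeleta, one orbit at a time, we obtain an equivariant section and an equivariant homotopy. So this map is a $\Pi$-equivariant simplicial homotopy equivalence, and $\Z[-]^\Pi\otimes A$ takes it to a chain homotopy equivalence. By Lemmas \ref{lem_cycles} and \ref{lem_transfers}, $c_X$ is an equivalence.

Finally, if $X$ is smooth of pure dimension $d$, both composites of the graph of $\Fr_X$ with its transpose equal $p^d$. So $\mathcal M=\mathcal{DM}^{eff}(k;A)$ if $\frac1p\in A$. The map \eqref{eq_BGN} is induced by $X\mapsto C_*z(X)$ with the maps $i_*$ and $j^*$. The natural equivalence $c$ identifies it with $\mathrm R^M$.
\end{proof}

\section{Example: A class which is lost by inverting $p$}\label{sect_example}

Suppose that the perfect field $k$ has characteristic $p>1$ and a Galois extension $k'$ with group $\Gamma=(\Z/p)^2$. One may take $k=\mathbb F_p(t)_\perf$. Consider
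\[
\xi:=[\Spec k']+p\,[\Spec k]-\sum_H[\Spec k'^H]\in K_0(\mathcal V_k),
\]
where $H$ runs through the $p+1$ subgroups of order $p$.

\begin{proposition}
The map \eqref{eq_BGN} kills $\xi$ for every $A$ containing $\frac1p$. The map of Theorem \ref{thm_motives} for $A=\Z$ sends $\xi$ to an element of infinite order.
\end{proposition}

\begin{proof}
Finite correspondences between \'etale $k$-schemes are the maps of the associated permutation modules. If $\frac1p\in A$, then $A[\Gamma/H]=A\oplus I_H$ with $I_H$ the augmentation ideal, and $A[\Gamma]\cong A\oplus\bigoplus_HI_H$. This proves the first claim.

For the second, let $\Pi$ be a pro-$p$ Sylow subgroup of $\mathrm{Gal}(\overline k/k)$. The module $\Lambda(X):=\Z[\pi_0(X_{\overline k})]$ is an additive functor on finite correspondences. Let $\beta(X)$ be the quotient of $\Lambda(X)^\Pi$ by its multiples of $p$ and by the traces from all proper open subgroups. This Brauer quotient is the $\mathbb F_p$-vector space with basis $\pi_0(X_{\overline k})^\Pi$.

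The functor $\beta$ is additive and inverts dense open immersions, so it satisfies $(N)$. It also satisfies $(\Delta)$ and $(F)$. Hence it extends to a functor $\mathcal M\to D(\mathbb F_p)$ which preserves compact objects. Since $\Pi$ surjects onto $\Gamma$, it has no fixed points on $\Gamma$ or on $\Gamma/H$. So $\xi$ maps to $p\in K_0(\mathbb F_p)=\Z$.
\end{proof}

\section{Other realizations}\label{sect_other}

The universal input for Theorem \ref{thm_main} is $X\mapsto L\Sigma^\infty X_+$. It gives a map from $K(\mathcal V_k)$ to the $K$-theory of the compact objects of $\mathcal{SH}^{S^1}(k)[\Fr^{-1}]$. For $p>1$ this is a counterpart of the measures of R\"ondigs \cite{Ron} and Nanavaty \cite{Nan}, which use resolution of singularities. Over an imperfect field one can precompose the maps of Theorems \ref{thm_main} and \ref{thm_motives} with $X\mapsto(X\times_kk_\perf)_{red}$.

For Theorem \ref{thm_h}, let $k$ be perfect of characteristic $p$ and take $\phi(X)=R\Gamma(X_\perf,\mathcal O)$ in $\mathcal D=D(k)^{op}$. It satisfies $h$-descent by \cite[Theorem 4.1]{BS}. For projective $X$ its cohomology is the Frobenius stable part of $H^*(X,\mathcal O)$, which is finite dimensional. This theory is killed by $p$, is not $\A^1$-invariant, and is infinite dimensional on $\A^1$.

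We close with a conditional statement on removing Frobenius.

\begin{variant}
Suppose that every henselian valuation ring over the perfect field $k$ is a filtered colimit of smooth $k$-algebras. This would follow from local uniformization. Then \S\ref{sect_tau} and \S\ref{sect_supports} go through with all henselian valuation rings as test rings and filtered colimits in place of unions. The local presheaves are now just the cdh sheaves. By Voevodsky's cancellation theorem \cite{Can}, the presheaf underlying any effective motive has the form $\omega\mathbf E$. It is therefore local by the first half of \S\ref{sect_recoll}(c). So under this hypothesis Propositions \ref{prop_finite} and \ref{prop_real} give a realization of $M\colon Sm_k\to\mathcal{DM}^{eff}_{gm}(k;A)$ for every $A$, with nothing inverted.
\end{variant}

\end{document}
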